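\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{microtype,amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cP{\mathcal{P}}
\newcommand\dd{\,\mathrm{d}}
\renewcommand\phi\varphi
\renewcommand\epsilon\varepsilon

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem A}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}
\title[Shifted amicable pairs]{Erd\H{o}s's conjecture on amicable pairs holds for a positive proportion of shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $s(n)$ for the sum of the proper divisors of $n$. Erd\H{o}s conjectured in 1955 that the system $s(m)=n$, $s(n)=m$ has more than $x^{1-\epsilon}$ solutions up to $x$. We prove this lower bound for the system $s(m)=n+a$, $s(n)=m+a$, for a positive proportion of the integers $|a|\le x^{\epsilon}$. The proportion is independent of $\epsilon$, and the exponent $1$ is best possible. The case $a=0$ remains open. The proof combines the circle method with recent work on the Titchmarsh divisor problem. It also applies to unitary amicable, multiply amicable and $\phi$-amicable pairs.
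\end{abstract}
\maketitle

\section{Introduction}

For a positive integer $n$, put $s(n)=\sigma(n)-n$, the sum of the divisors of $n$ other than $n$ itself. Distinct numbers $m,n$ are \textsf{amicable} if $s(m)=n$ and $s(n)=m$. The pair $220,284$ was known in antiquity and more than a billion pairs have been found since, but nobody has proved that there are infinitely many.

Most of what is known about $s(n)$ concerns typical $n$. Davenport \cite{Dav} found the limit law of $s(n)/n$. Pollack and Troupe \cite{PT} proved an Erd\H{o}s--Kac theorem for $s(n)$, supporting the principle that $s(n)$ resembles a random integer of its size. Arguments about typical $n$ also show that amicable numbers are scarce. Erd\H{o}s \cite{Erd55} proved that they have density zero. After work of Pomerance \cite{Pom} and others, the bound
\[ x\exp\left(-(\tfrac12+o(1))\log x\,\log_3x/\log_2x\right) \]
for their number up to $x$ was recently reported by Pollack \cite{Pol26}.

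Erd\H{o}s \cite{Erd55} nevertheless conjectured that this number exceeds $x^{1-\epsilon}$, for each $\epsilon>0$ and all large $x$. The heuristic, which is spelled out in \cite{Pol26}, has two steps. First, $\sigma$ should take certain values $v$ as often as $v^{1-o(1)}$ times. Second, the sums $m+n$ of two preimages of such a $v$ should be spread evenly enough that many of them equal $v$. The first step reduces to finding many primes $p$ for which $p+1$ has only small prime factors, and it has now come within reach. The analogous problem for $p-1$ and Euler's function was solved in \cite{OAI}, and Li and Zhuang \cite{LZ} used such primes, as a hypothesis, to count coprime solutions of $\sigma(m)=\sigma(n)$.

This paper is about the second step. For an integer $a$, let $A(x;a)$ be the number of pairs $m<n\le x$ with
\[ s(m)=n+a\quad\text{and}\quad s(n)=m+a, \]
or equivalently $\sigma(m)=\sigma(n)=m+n+a$. Thus $a=0$ gives the amicable pairs, and $a=1$ gives the quasi-amicable pairs \cite{Pol11}. Trivially $A(x;a)\le x$. We show that the lower bound conjectured by Erd\H{o}s holds for a positive proportion of the shifts in every short interval.

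\begin{thm}\label{thm:main}
There is an absolute constant $\kappa>0$ with the following property. Fix $0<\epsilon<\frac12$, and let $x$ be sufficiently large. For every interval $\mathcal I\subset[-x^{1-\epsilon},x^{1-\epsilon}]$ of length $|\mathcal I|\ge x^{\epsilon}$,
\[ \#\{a\in\mathcal I\cap\mathbb Z: A(x;a)>x^{1-\epsilon}\}\ge\kappa|\mathcal I|. \]
\end{thm}

In particular, more than $x^{1-\epsilon}$ pairs up to $x$ are amicable to within $x^{\epsilon}$. Also, for every $K$, the positive integers $a$ for which the system has more than $a^K$ solutions have lower density at least $\kappa$. A few shifts are easy: the pairs $220p,284p$ show that $A(x;504)\gg x/\log x$. But that construction needs $a$ to be the sum of an amicable pair, and such $a$ have density zero. Theorem \ref{thm:main} says nothing about any prescribed shift, and so it does not prove that there are infinitely many amicable pairs.

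To prove the theorem, we use the pigeonhole argument of Erd\H{o}s \cite{Erd35} once for each dyadic range of primes. Multiplying the results gives a random integer $M$ with a constant value of $\sigma(M)$. It splits into independent factors of almost any sizes we like. We know little else about $M$, and its distribution may be irregular both in short intervals and in residue classes. We show that these irregularities largely disappear from the sum of two independent copies of $M$. Bilinear estimates handle the residue classes, and the curvature of the curve $e^{\xi}+e^{\xi'}=z$ handles the short intervals. The use of a short factor, and the treatment of an average over shifts, follow Matom\"aki, Radziwi\l\l{} and Tao \cite{MR,MRT15,MRT19}. The curvature estimate is an interpolation argument of the kind introduced by Strichartz \cite{Str}.

The only deep input is the asymptotic formula in the Titchmarsh divisor problem for $\tau_k$, which we quote from the recent preprints \cite{HLWW,Hug}. It is used solely to supply the primes needed for the first step (Lemma \ref{lem:smooth}). The final section carries the theorem over to other arithmetic functions.

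\subsection*{Notation} The letters $p$ and $\ell$ denote primes, $P^+(n)$ is the largest prime factor of $n$, and $\tau_k$ is the $k$-fold divisor function, with $\tau=\tau_2$. Iterated logarithms are written $\log_2,\log_3$. We put $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer. A starred sum runs over reduced residues. Probability and expectation are $\Prob$ and $\E$. The letter $\eta$ denotes an arbitrarily small positive constant.

\section{Outline}\label{sec:outline}

Our random integer is built from the following sets, which we construct at the end of this section.

\begin{lem}\label{lem:blocks}
There are an index $j_0$ and, for each $j\ge j_0$, an integer $v_j\ge2$ and a set $\cS_j$ of squarefree integers, with these properties.
\begin{enumerate}
\item[(a)] We have $\sigma(n)=v_j$ for all $n\in\cS_j$. Members of different $\cS_j$ are coprime. The set $\cP$ of primes dividing a member of some $\cS_j$ satisfies $\sum_{p\in\cP}1/p<\infty$.
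\item[(b)] As $j\to\infty$, we have $v_j\to\infty$, $\log v_{j+1}\sim\log v_j$, and $|\cS_j|=v_j^{1-o(1)}$.
\item[(c)] $\sum_{j\ge j_0}\max_{n\in\cS_j}|n/v_j-1|\le\frac1{20}$.
\item[(d)] For every $d\ge1$, at most $d^{-3/4}|\cS_j|$ members of $\cS_j$ are divisible by $d$.
\end{enumerate}
\end{lem}

We fix these sets once and for all, and we call a constant \emph{absolute} if it depends on nothing else. Given a large $x$, let $J$ be the largest index for which
\[ v:=v_{j_0}\cdots v_J\le x/\log x. \]
By (b), $\log v_{j+1}=o(\log(v_{j_0}\cdots v_j))$, and so $v=x^{1-o(1)}$.

Choose $M_j\in\cS_j$ uniformly and independently. For $I\subset\{j_0,\dots,J\}$, put $M_I=\prod_{j\in I}M_j$ and $v_I=\prod_{j\in I}v_j$. Then $M_I$ is uniformly distributed on a set $\cS_I$, and Lemma \ref{lem:blocks} gives
\begin{equation}\label{eq:basic}
0.9v_I\le M_I\le1.1v_I,\qquad |\cS_I|\gg_\eta v_I^{1-\eta},\qquad \Prob(d\mid M_I)\le d^{-3/4},
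\end{equation}
uniformly in $I$. Moreover, if $1\le Y\le v$ and $I$ is the shortest initial segment of indices with $v_I\ge Y$, then
\begin{equation}\label{eq:split}
Y\le v_I\ll_\eta Y^{1+\eta}.
\end{equation}
When $I$ is the full set of indices, we write $M$ and $\cS$ for $M_I$ and $\cS_I$. Let $N$ be an independent copy of $M$, so that $\sigma(M)=\sigma(N)=v$, and put
\[ R(\nu)=\Prob(M+N=\nu). \]
Fix a smooth function $W_0\ge0$, supported in $[-\frac12,\frac12]$ and of integral $1$. Let $W=W_0*W_0$. The heart of the paper is the next proposition, proved in Section \ref{sec:proof}.

\begin{prop}\label{prop:moments}
There are absolute constants $\lambda,C>0$ for which the following holds. Fix $0<\epsilon<\frac12$ and put $H=v^{\epsilon}$. For each large $x$ there is a $z_0\in[1.7,2.3]$ such that, whenever $|w/v-z_0|\le2\lambda$,
\[ \sum_\nu R(\nu)\,W\Big(\frac{\nu-w}{H}\Big)\ge\frac{3H}{4v}
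\qquad\text{and}\qquad
\sum_\nu R(\nu)^2\,W\Big(\frac{\nu-w}{H}\Big)^2\le\frac{CH}{v^2}. \]
\end{prop}

Let us deduce Theorem \ref{thm:main}. Apply the proposition with $\epsilon/2$ in place of $\epsilon$, so that $H=v^{\epsilon/2}$. Call $\nu$ \emph{rich} if $R(\nu)\ge1/(4v)$. The other $\nu$ contribute at most $(1+o(1))H/(4v)$ to the first sum, so the rich $\nu$ contribute at least $H/(3v)$. By Cauchy--Schwarz, at least $H/(9C)$ rich $\nu$ satisfy $|\nu-w|\le H$. Each rich $\nu$ is a sum of two distinct members of $\cS$ in at least
\[ \tfrac12\left(|\cS|^2/(4v)-1\right)=x^{1-o(1)} \]
ways, disregarding order.

The primes outside $\cP$ have divergent reciprocal sum. Hence the ratios $\sigma(c)/c$, for squarefree $c$ with no prime factor in $\cP$, are dense in $[1,\infty)$. Fix finitely many such $c$ whose ratios come within $\lambda$ of every point of $[1.7,2.3]$, and let $c_0$ be the largest. Given $x$, choose one of them with $|\sigma(c)/c-z_0|\le\lambda$. If $m',n'\in\cS$ and $m'+n'=\nu$, then $m=cm'$ and $n=cn'$ are at most $x$ and satisfy
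\[ \sigma(m)=\sigma(n)=m+n+a,\qquad\text{where}\quad a=\sigma(c)v-c\nu. \]
So $A(x;\sigma(c)v-c\nu)>x^{1-\epsilon}$ for every rich $\nu$.

For $a_0\in\mathcal I$, take $w=(\sigma(c)v-a_0)/c$. Since $|a_0|\le x^{1-\epsilon}=o(v)$, we have $|w/v-z_0|\le2\lambda$. We obtain at least $H/(9C)$ suitable shifts $a$ in $[a_0-cH,a_0+cH]$. As $\mathcal I$ contains at least $|\mathcal I|/(4cH)$ disjoint intervals of this form, the theorem follows with $\kappa=1/(36Cc_0)$.

We now prepare for the proof of Lemma \ref{lem:blocks}. The following result is the asymptotic formula in the higher-order Titchmarsh divisor problem, for the shifts $\pm1$. See Hu, L\"u, Wang and Wu \cite{HLWW}, and also Hughes \cite{Hug}, who obtains lower-order terms.

\begin{thm*}
Fix an integer $k\ge2$ and $h\in\{1,-1\}$. As $y\to\infty$,
\[ \sum_{p\le y}\tau_k(p+h)\log p\sim C_k\,y(\log y)^{k-1},\quad\text{where}\quad
C_k=\frac1{(k-1)!}\prod_\ell\Big(1+\frac{1-(1-1/\ell)^{k-1}}{\ell-1}\Big). \]
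\end{thm*}

\begin{lem}\label{lem:smooth}
Fix $0<\delta<1$ and $h\in\{1,-1\}$. As $y\to\infty$, there are $y^{1-o(1)}$ primes $p\in(y/2,y]$ with $P^+(p+h)\le y^{\delta}$.
\end{lem}

For $h=-1$, this is essentially the theorem on smooth shifted primes in \cite{OAI}.

\begin{proof}
Suppose that $p\le y$ and $p+h=m\ell$ with $\ell>y^{\delta}$. Then $m\le2y^{1-\delta}$ and $\tau_k(p+h)\le k\tau_k(m)$. For a given $m$, the upper bound sieve \cite[Chapter 2]{HR} shows that there are $\ll y/(\delta^2\phi(m)\log^2y)$ such $p$, with an absolute implied constant. The standard mean value formula for multiplicative functions gives
\[ \sum_{m\le z}\frac{\tau_k(m)}{\phi(m)}\sim\frac{(\log z)^k}{k!}\prod_\ell\Big(1-\frac1\ell\Big)^{k}\sum_{i\ge0}\frac{\tau_k(\ell^i)}{\phi(\ell^i)}=C_{k+1}(\log z)^k. \]
Also $kC_{k+1}/C_k\le\prod_\ell(1+\frac1{\ell(\ell-1)})<2$. So for fixed $k$ and large $y$, these $p$ contribute
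\[ \ll\delta^{-2}(1-\delta)^k\,C_k\,y(\log y)^{k-1} \]
to the sum in Theorem A, with an implied constant independent of $k$. Fix $k$ so large that this contribution is at most $\frac14C_ky(\log y)^{k-1}$. The primes in $(y/2,y]$ contribute $(\frac12+o(1))C_ky(\log y)^{k-1}$ in all. Since $\tau_k(p+h)\le y^{o(1)}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
By Lemma \ref{lem:smooth}, there is a nonincreasing sequence $\delta_j\to0$, with $\delta_j\ge j^{-1/2}$, such that for each large $j$ we can choose a set $\cP_j$ of exactly $\lceil2^{j(1-\delta_j)}\rceil$ primes $p\in(2^{j-1},2^j]$ having $P^+(p+1)\le2^{j\delta_j}$. The sets $\cP_j$ are disjoint, and $\sum_{p\in\cP_j}1/p\le4\cdot2^{-\sqrt j}$. Put
\[ r=r_j=\lceil2^{\delta_1+\dots+\delta_j}\rceil. \]
Then $r_j\ge2^{j\delta_j}$, $\log r_j=o(j)$, and $r_{j+1}\sim r_j$.

There are at least $(|\cP_j|/r)^r=2^{jr(1-o(1))}$ products $n$ of $r$ distinct primes from $\cP_j$. Each $\sigma(n)$ is at most $2^{(j+1)r}$ and has no prime factor above $r$. So there are at most $(1+(j+1)r)^r=2^{o(jr)}$ possible values of $\sigma(n)$. Hence $\sigma$ is constant on some set $\mathcal T\subset[1,2^{jr}]$ consisting of $2^{jr(1-o(1))}$ of these products.

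Choose $d_0$ to maximize $d_0^{3/4}\,\#\{n\in\mathcal T:d_0\mid n\}$. The maximum lies between $|\mathcal T|$ and $2^{jr}d_0^{-1/4}$, so $d_0=2^{o(jr)}$. Let
\[ \cS_j=\{n/d_0:n\in\mathcal T,\ d_0\mid n\}. \]
Then $|\cS_j|=2^{jr(1-o(1))}$, and (d) follows from the maximality of $d_0$. The members of $\mathcal T$ are squarefree, so $\sigma$ takes a single value $v_j$ on $\cS_j$. This gives (a). For $n\in\cS_j$ we have $|n/v_j-1|\ll r_j2^{-j}$, which gives (c) once $j_0$ is large. Finally, $|\cS_j|\ll v_j\le2^{(j+1)r}$. Thus $\log v_j\sim jr_j\log2$, and (b) follows.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}: Proof of Proposition \ref{prop:moments}}\label{sec:proof}

In this section $\epsilon$ is fixed and $x$ is large in terms of $\epsilon$. Terms $o(1)$ may depend on $\epsilon$, but implied constants do not, unless we say so. Put
\[ k=\lceil4/\epsilon\rceil,\qquad Q_0=v^{1/(200k)}, \]
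and let $T_1$ be the largest power of $2$ not exceeding $v^{1-\epsilon/2}$. The two sums in the proposition are $Z(0)$ and $\int_0^1|Z(\theta)|^2\dd\theta$, where
\[ Z(\theta)=\E\Big[e(\theta(M+N))\,W\Big(\frac{M+N-w}{H}\Big)\Big]. \]
For $\theta$ near a rational with small denominator, we study $Z(\theta)$ through
\[ f_\theta(t)=\E\big[e(\theta M)(M/v)^{it}\big]. \]
Write $\|\cdot\|_{\gamma,T}$ for the $L^\gamma$ norm on $[-T,T]$.

\begin{lem}\label{lem:dirichlet}
Let $b/q$ denote a reduced fraction.
\begin{enumerate}
\item[(i)] If $T\ge1$ and $qT\le v^{1/4}$, then $\|f_{b/q}\|_{1,T}\ll_\eta q^{-1/2}(qT)^{\eta}$.
\item[(ii)] If $1\le Q\le v^{1/4}$ and $t$ is real, then $\sum_{q\le Q}\sum^*_{b\bmod q}|f_{b/q}(t)|^2\ll_\eta Q^{1/2+\eta}$.
\item[(iii)] If $\frac1\gamma=\frac12+\frac1{2k}$, then $\|f_{b/q}\|_{\gamma,T_1}\le q^2v^{o(1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
A partition of the indices factors $M$ as $M'M''$ or $M'M''M'''$, with independent factors. We write $v',\cS'$ and so on for the corresponding $v_I,\cS_I$. Given a modulus $q_1$, put
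\[ \alpha_r(t)=\E\big[(M')^{it}\,\mathbf 1_{M'\equiv r\ (q_1)}\big],\qquad
\beta_r(t)=\E\big[(M'')^{it}\,\mathbf 1_{M''\equiv r\ (q_1)}\big]. \]
The logarithms of distinct members of $\cS'$ in one class modulo $q_1$ differ by $\gg q_1/v'$. So the mean value theorem \cite{MV} gives
\begin{equation}\label{eq:mvt}
\sum_{r\bmod q_1}\|\alpha_r\|_{2,T}^2\ll\frac{T+v'/q_1}{|\cS'|},
\end{equation}
and likewise for the $\beta_r$.

(i) Using \eqref{eq:split} twice, factor $M=M'M''M'''$ with $v',v''\ge qT$ and $v'v''\ll(qT)^6$. Condition on $M'''$, and write $bM'''/q=b_1/q_1$ in lowest terms, so that $q_1=q/(M''',q)$. The conditional expectation defining $f_{b/q}(t)$ has absolute value
\[ \Big|\sum_{r,r'\bmod q_1}e\Big(\frac{b_1rr'}{q_1}\Big)\alpha_r(t)\beta_{r'}(t)\Big|
\le q_1^{1/2}\Big(\sum_r|\alpha_r(t)|^2\Big)^{1/2}\Big(\sum_r|\beta_r(t)|^2\Big)^{1/2}. \]
By Cauchy--Schwarz, \eqref{eq:mvt} and \eqref{eq:basic}, its integral over $[-T,T]$ is $\ll_\eta q_1^{-1/2}(qT)^{\eta}$. Finally,
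\[ \E\big[q_1^{-1/2}\big]\le q^{-1/2}\sum_{d\mid q}d^{1/2}\,\Prob(d\mid M''')\le q^{-1/2}\tau(q). \]

(ii) Factor $M=M'M''$ with $Q^2\le v'\ll Q^4$, and put $\alpha(\theta)=\E[(M')^{it}e(\theta M')]$. The large sieve \cite[Chapter 7]{IK} gives
\begin{equation}\label{eq:ls}
\sum_{q\le Q}\ \sideset{}{^*}\sum_{b\bmod q}|\alpha(b/q)|^2\ll\frac{Q^2+v'}{|\cS'|}\ll_\eta Q^{\eta}.
\end{equation}
Sort $M''$ by the value $d=(M'',q)$ and apply Cauchy--Schwarz twice. This gives
\[ |f_{b/q}(t)|^2\le\tau(q)\sum_{d\mid q}\Prob(d\mid M'')\,\E\big[\mathbf 1_{(M'',q)=d}\,|\alpha(bM''/q)|^2\big]. \]
Suppose that $(M'',q)=d$. As $b$ runs over the reduced residues modulo $q$, the number $bM''/q$ runs modulo $1$ over the reduced fractions with denominator $q/d$, meeting each $\phi(q)/\phi(q/d)\le d$ times. By \eqref{eq:ls}, the sum in (ii) is therefore
\[ \ll_\eta Q^{2\eta}\sum_{d\le Q}d\,\Prob(d\mid M'')^2\le Q^{2\eta}\sum_{d\le Q}d^{-1/2}\ll Q^{1/2+2\eta}. \]

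(iii) Factor $M=M'M''$ with $v^{\epsilon/4}\le v'\le v^{\epsilon/4+o(1)}$. Then $(v')^k\ge T_1$ and $v''\ge T_1$. Take $q_1=q$, so that $|f_{b/q}|\le\sum_{r,r'}|\alpha_r\beta_{r'}|$. By \eqref{eq:mvt}, $\|\beta_{r'}\|_{2,T_1}\le v^{o(1)}$. The Dirichlet polynomial $\alpha_r^k$ has length at most $(2v')^k$. Its coefficients are nonnegative and have sum at most $1$, and by the divisor bound each is at most $v^{o(1)}(v')^{-k}$. The mean value theorem now gives $\|\alpha_r\|_{2k,T_1}\le v^{o(1)}$, and H\"older's inequality finishes the proof.
\end{proof}

Next we return from the variable $t$ to the real line. Fix a smooth real function $\psi$, supported in $[\frac12,2]$ and equal to $1$ on $[0.9,1.1]$. For a bounded, compactly supported function $F$, put
\[ F^\flat(u)=\frac{\psi(u)}{2\pi u}\int F(t)u^{-it}\dd t\quad(u>0), \]
and $F^\flat(u)=0$ for $u\le0$. The next lemma says that additive convolution damps high multiplicative frequencies.

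\begin{lem}\label{lem:curvature}
Let $T\ge1$ and $1\le\gamma\le2$. If $F(t)=0$ for $|t|<T/4$, then
\[ \|F^\flat*G^\flat\|_\infty\ll T^{\frac12-\frac1\gamma}\|F\|_\gamma\|G\|_\gamma. \]
\end{lem}

\begin{proof}
Fix $z$ and consider the bilinear form $(F^\flat*G^\flat)(z)$. For $\gamma=2$, use Cauchy--Schwarz and Plancherel's theorem. For $\gamma=1$, it is enough to show that
\[ \int\frac{\psi(u)\psi(z-u)}{u(z-u)}\,e^{-i\Lambda(u)}\dd u\ll|t|^{-1/2},
\qquad\Lambda(u)=t\log u+t'\log(z-u), \]
for $|t|\ge\frac14$ and all real $t'$. We may assume that $u$ and $z-u$ lie in $[\frac12,2]$. If $tt'\ge0$, then $|\Lambda''|\ge|t|/4$. If $tt'<0$, then $|\Lambda'|\ge|t|/2$, and $\Lambda''$ has at most two zeros. In both cases the bound follows from van der Corput's derivative tests. The Riesz--Thorin theorem gives the intermediate values of $\gamma$.
\end{proof}

Fix a smooth even function $\rho\colon\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $T=1,2,4,\dots,T_1$, put
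\[ f_{\theta,T}(t)=f_\theta(t)\rho(t/T),\qquad g_{\theta,T}=f_{\theta,T}^\flat*f_{\theta,T}^\flat,\qquad g_\theta=g_{\theta,T_1}. \]
The function $g_\theta$ serves as a density for $(M+N)/v$, twisted by $e(\theta(M+N))$. Precisely, suppose that $\Phi$ is smooth and $\Phi^{(i)}\ll_iU^i$ for all $i\ge0$, where $1\le U\le v^{-\epsilon/4}T_1$. Then
\begin{equation}\label{eq:density}
\E\Big[e(\theta(M+N))\,\Phi\Big(\frac{M+N}{v}\Big)\Big]=\int g_\theta(z)\Phi(z)\dd z+O_\epsilon(v^{-10}).
\end{equation}
To see this, write
\[ \psi(e^{\xi})\psi(e^{\xi'})\Phi(e^{\xi}+e^{\xi'})=\iint\Theta(t,t')e^{it\xi+it'\xi'}\dd t\dd t'. \]
The left side of \eqref{eq:density} equals $\iint\Theta(t,t')f_\theta(t)f_\theta(t')\dd t\dd t'$. Integration by parts gives $\Theta(t,t')\ll_A(U/(|t|+|t'|))^A$ for every $A$. So we may insert the factor $\rho(t/T_1)\rho(t'/T_1)$ at a cost of $O_\epsilon(v^{-10})$. The resulting integral is $\iint\Phi(u+u')f_{\theta,T_1}^\flat(u)f_{\theta,T_1}^\flat(u')\dd u\dd u'$, which is the main term in \eqref{eq:density}.

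Let $\mathcal F$ be the set of reduced fractions $b/q\in[0,1)$ with $q\le Q_0$.

\begin{lem}\label{lem:g}
We have $\sum_{\theta\in\mathcal F}\|g_\theta\|_\infty^2\ll1$. Also, $\|g_0-g_{0,T}\|_\infty\ll T^{-1/8}+o(1)$ for $T=1,2,4,\dots,T_1$.
\end{lem}

\begin{proof}
Put $B_1(\theta)=\|g_{\theta,1}\|_\infty$, and $B_T(\theta)=\|g_{\theta,T}-g_{\theta,T/2}\|_\infty$ for $T\ge2$. We have
\[ g_{\theta,T}-g_{\theta,T/2}=(f_{\theta,T}-f_{\theta,T/2})^\flat*(f_{\theta,T}+f_{\theta,T/2})^\flat, \]
and $f_{\theta,T}-f_{\theta,T/2}$ vanishes for $|t|<T/4$. So Lemma \ref{lem:curvature} gives
\begin{equation}\label{eq:BT}
B_T(\theta)\ll T^{\frac12-\frac1\gamma}\|f_\theta\|_{\gamma,T}^2.
\end{equation}
For $T=\gamma=1$ this bound holds trivially.

Suppose first that $T\le v^{1/10}$, and take $\gamma=1$. Let $\Sigma$ be the sum of $B_T(b/q)^2$ over the $O(Q^2)$ fractions of $\mathcal F$ with $Q\le q<2Q$. By Lemma \ref{lem:dirichlet}(i),
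\[ \Sigma\ll T^{-1}\sum\|f_{b/q}\|_{1,T}^4\ll_\eta T^{-1}(QT)^{4\eta}. \]
By Lemma \ref{lem:dirichlet}(ii) and Cauchy--Schwarz, $\sum\|f_{b/q}\|_{1,T}^2\ll_\eta T^2Q^{1/2+\eta}$. Using (i) for the other two factors, we also get
\[ \Sigma\ll_\eta TQ^{-1/2}(QT)^{3\eta}. \]
Take $\eta=\frac1{100}$, and form the geometric mean of these bounds with weights $\frac23$ and $\frac13$. The result is $\Sigma\ll T^{-1/4}Q^{-1/10}$. Summing over powers of two $Q$ gives
\[ \sum_{\theta\in\mathcal F}B_T(\theta)^2\ll T^{-1/4}\qquad(T\le v^{1/10}). \]

For larger $T$, use \eqref{eq:BT} with the exponent of Lemma \ref{lem:dirichlet}(iii). Then $B_T(b/q)\le T^{-1/(2k)}q^4v^{o(1)}$, and so
\[ \sum_{\theta\in\mathcal F}B_T(\theta)^2\le Q_0^{10}v^{-1/(10k)+o(1)}\le v^{-1/(30k)}\qquad(v^{1/10}<T\le T_1). \]
There are $O(\log v)$ such $T$. Both claims now follow by summing over $T$, using the triangle inequality in $\ell^2(\mathcal F)$.
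\end{proof}

\subsection*{The first moment}
The functions $g_{0,T}$ are real, because $f_0(-t)=\overline{f_0(t)}$. Apply \eqref{eq:density} with $\theta=0$ and a fixed function $0\le\Phi\le1$ that is supported in $[1.7,2.3]$ and equal to $1$ on $[1.8,2.2]$. It gives $\int g_0\Phi=1+o(1)$. Hence $g_0(z_0)\ge1.6$ for some $z_0\in[1.7,2.3]$.

By Lemma \ref{lem:g}, there is an absolute $T$ with $\|g_0-g_{0,T}\|_\infty\le\frac15$ for all large $x$. Since $|f_0|\le1$, we have $g_{0,T}'\ll T^3$. So there is an absolute $\lambda>0$ such that $g_0(z)\ge1$ whenever $|z-z_0|\le3\lambda$. If $|w/v-z_0|\le2\lambda$, then \eqref{eq:density} with $U=v/H$ gives
\[ Z(0)=\int g_0(z)\,W\Big(\frac{vz-w}{H}\Big)\dd z+O_\epsilon(v^{-10})\ge\frac{3H}{4v}. \]

\subsection*{The major arcs}
Let $\mathfrak M$ be the set of $\theta\in\mathbb R/\mathbb Z$ lying within $Q_0/H$ of a member of $\mathcal F$. Suppose that $b/q\in\mathcal F$ and $|\beta|\le Q_0/H$. Then \eqref{eq:density}, with $U=Q_0v/H$, gives
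\[ Z\Big(\frac bq+\beta\Big)=\int g_{b/q}(z)\,W\Big(\frac{vz-w}{H}\Big)e(\beta vz)\dd z+O_\epsilon(v^{-10}). \]
By Plancherel's theorem, the integral over all real $\beta$ of the squared modulus of the main term is
\[ \frac1v\int|g_{b/q}(z)|^2\,W\Big(\frac{vz-w}{H}\Big)^2\dd z\ll\frac{H}{v^2}\|g_{b/q}\|_\infty^2. \]
Summing over $\mathcal F$ and using Lemma \ref{lem:g}, we find that
\begin{equation}\label{eq:major}
\int_{\mathfrak M}|Z(\theta)|^2\dd\theta\ll\frac H{v^2}.
\end{equation}

\subsection*{The minor arcs}
Put $F_\theta(u)=\E[e(\theta M)W_0((M-u)/H)]$. Since $W=W_0*W_0$,
\[ |Z(\theta)|=\frac1H\Big|\int F_\theta(u)F_\theta(w-u)\dd u\Big|\le G(\theta):=\frac1H\int|F_\theta(u)|^2\dd u. \]
Parseval's identity gives
\begin{equation}\label{eq:Gmean}
\int_0^1G(\theta)\dd\theta\ll1/|\cS|=v^{-1+o(1)}.
\end{equation}
We also have $G(\theta)=\E[e(\theta M)\Psi(M)]$, where
\[ \Psi(y)=\frac1H\int\overline{F_\theta(u)}\,W_0\Big(\frac{y-u}{H}\Big)\dd u. \]
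As $F_\theta\ll H/|\cS|$, we can write $\Psi=(H/|\cS|)\Psi_0$ with $\Psi_0\ll1$ and $\Psi_0'\ll1/H$.

Now let $\theta\notin\mathfrak M$. By Dirichlet's theorem, there is a reduced fraction $b/q$ with $Q_0<q\le H/Q_0$ and $|\theta-b/q|\le q^{-2}$. Factor $M=M'M''$ with $v'=H^{1/2}v^{o(1)}$. By Cauchy--Schwarz in $M''$,
\[ \big|\E[e(\theta M)\Psi_0(M)]\big|^2\le\frac1{|\cS''||\cS'|^2}\sum_{m_1,m_2\le2v'}\Big|\sum_{n\le2v''}e(\theta(m_1-m_2)n)\Psi_0(m_1n)\overline{\Psi_0(m_2n)}\Big|. \]
The weight in the inner sum is bounded and has total variation $O(v/H)$. By partial summation, that sum is
\[ \ll\frac vH\min\Big(\frac H{v'},\frac1{\|\theta(m_1-m_2)\|}\Big). \]
We now use Vinogradov's standard estimate for sums of such minima \cite[Chapter 13]{IK}. It gives
\begin{align*}
\big|\E[e(\theta M)\Psi_0(M)]\big|^2
&\le\frac{v^{o(1)}}H\sum_{|m|\le2v'}\min\Big(\frac H{v'},\frac1{\|\theta m\|}\Big)\\
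&\le\frac{v^{o(1)}}H\Big(\frac{v'}q+1\Big)\Big(\frac H{v'}+q\Big)\le\frac{v^{o(1)}}{Q_0}.
\end{align*}
Thus $G(\theta)\le Hv^{-1+o(1)}Q_0^{-1/2}$ outside $\mathfrak M$. Together with \eqref{eq:Gmean}, this shows that
\[ \int_{\theta\notin\mathfrak M}|Z(\theta)|^2\dd\theta\le\frac H{v^2}\,Q_0^{-1/2}v^{o(1)}=o\Big(\frac H{v^2}\Big). \]
Adding \eqref{eq:major} proves Proposition \ref{prop:moments}, and with it Theorem \ref{thm:main}.

\begin{rmk}
The argument does not identify the good shifts, because we do not know how $M$ is distributed modulo small numbers. Even with that information, the minor arcs are controlled only in mean square. Reaching $a=0$ would need a new idea.
\end{rmk}

\section{Other arithmetic functions}

We have evaluated $\sigma$ only at squarefree integers, and Section \ref{sec:proof} makes no reference to $\sigma$ at all. So the proof gives a more general statement.

\begin{prop}\label{prop:general}
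Let $h\in\{1,-1\}$, and let $f$ be a multiplicative function with $f(p)=p+h$ for all primes $p$. Let $k,l$ be positive integers, with $k\le l$ if $h=1$ and $k\ge3l$ if $h=-1$. Then Theorem \ref{thm:main} holds, with $\kappa$ depending on $k$ and $l$, when $A(x;a)$ counts the pairs $m<n\le x$ satisfying
\[ f(m)=f(n)\qquad\text{and}\qquad kf(m)=l(m+n)+a. \]
\end{prop}

\begin{proof}
Lemma \ref{lem:smooth} covers both signs. The proof of Lemma \ref{lem:blocks} is unchanged when $\sigma$ and $p+1$ are replaced by $f$ and $p+h$, and Proposition \ref{prop:moments} follows as before. Let $c$ run over the squarefree integers with no prime factor in $\cP$. The ratios $kf(c)/(lc)$ are dense in $[k/l,\infty)$ if $h=1$, and in $[0,k/l]$ if $h=-1$. Either interval contains $[1.7,2.3]$. We may therefore repeat the deduction in Section \ref{sec:outline}, taking $a=kf(c)v-lc\nu$ and $w=(kf(c)v-a_0)/(lc)$, and using intervals of length $2lcH$.
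\end{proof}

\subsection{Unitary amicable pairs}
Take $k=l=1$, and let $f(n)$ be the sum of the divisors $d$ of $n$ with $(d,n/d)=1$. The unshifted problem is that of the unitary amicable numbers \cite{Hag}. Dedekind's function $n\prod_{p\mid n}(1+1/p)$ is covered in the same way.

\subsection{Multiply amicable pairs}
Take $f=\sigma$ and $k=1$. For each $l\ge2$, the system $\sigma(m)=\sigma(n)=l(m+n)+a$ has more than $x^{1-\epsilon}$ solutions up to $x$, for a positive proportion of the integers $|a|\le x^{\epsilon}$.

\subsection{Euler's function}
Take $f=\phi$ and $l=1$. For each $k\ge3$, the same conclusion holds for the system $\phi(m)=\phi(n)=(m+n+a)/k$. The case $a=0$ defines the $\phi$-amicable pairs of Cohen and te Riele \cite{CtR}.

\end{document}
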